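# The skew Murnaghan–Nakayama rule is the coproduct of the straight rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and Liu proved a skew Cauchy identity and a skew Murnaghan–Nakayama rule for graded Hopf dual pairs. We give a short proof from the axioms. The straight (non-skew) rule is a restatement of one pairing axiom, and applying the coproduct to it gives a single equation. Comparing coefficients in this equation gives the skew Cauchy identity. Moving one factor to the other side first gives the skew Murnaghan–Nakayama rule. The same equation shows that the commutativity hypothesis is necessary. We also shorten Jing and Liu's proof of Walker's conjecture on $k$-cores.

## 1. The theorem

Let $H$ and $H^\vee$ be graded connected Hopf algebras over a field, with finite-dimensional homogeneous components. Write $\Delta$ for the coproduct of $H$, and $\Delta^\vee,\varepsilon^\vee,S^\vee$ for the coproduct, counit and antipode of $H^\vee$. Suppose that there is a graded nondegenerate pairing between $H$ and $H^\vee$ such that

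$$
\langle ab,c\rangle=\langle a\otimes b,\Delta^\vee c\rangle,
\qquad
\langle a,cd\rangle=\langle \Delta a,c\otimes d\rangle
\tag{P}
$$

for $a,b\in H$ and $c,d\in H^\vee$. Then $\langle1,1\rangle=\langle1,1\rangle^2\neq0$, so $\langle 1,1\rangle=1$, and the grading gives $\langle 1,c\rangle=\varepsilon^\vee(c)$.

Fix dual homogeneous bases $(f_\lambda)$ of $H$ and $(g_\lambda)$ of $H^\vee$. The *skew elements* and the *Cauchy element* are defined by

$$
\Delta f_\lambda=\sum_\mu f_{\lambda/\mu}\otimes f_\mu,
\qquad
\Delta^\vee g_\lambda=\sum_\mu g_{\lambda/\mu}\otimes g_\mu,
\qquad
E=\sum_\nu f_\nu\otimes g_\nu .
$$

Tensor products are completed by total degree. Every sum below has finitely many nonzero terms in each degree.

The following is the main theorem of [JL], stated there as Theorem A.

**Theorem 1 (Jing–Liu).** *For all $\lambda,\mu$,*

$$
E\sum_\tau f_{\lambda/\tau}\otimes g_{\mu/\tau}
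=\sum_\rho f_{\rho/\mu}\otimes g_{\rho/\lambda}.
\tag{1}
$$

*If $H^\vee$ is commutative, then for all $\lambda,\eta$,*

$$
E\,(f_{\lambda/\eta}\otimes1)
=\sum_{\rho,\mu} f_{\rho/\mu}\otimes S^\vee(g_{\eta/\mu})\,g_{\rho/\lambda}.
\tag{2}
$$

## 2. Earlier proofs, and what is new

**The proof of Jing and Liu** [JL, Chapter 3] applies coproducts to both tensor factors of $E$. From two grouplike identities it obtains

$$(\Delta\otimes\Delta^\vee)E=E_{13}E_{14}E_{23}E_{24}.$$

It then introduces partial contraction operators and evaluates a fourfold sum to get (1). This parallels the classical four-alphabet proof for Schur functions [M, I.5, Example 26]. Next it proves a coproduct formula for skew elements, deduces an orthogonality relation, and uses that relation to invert (1) and obtain (2). The straight rule appears last, as a corollary.

**The lemma of Lam, Lauve and Sottile** gives the shortest other route to (2) that I know. Extending Lam's appendix to [AM], they prove [LLS, Lemma 1 in the arXiv version] that

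$$
(a\rightharpoonup x)\,h=\sum\bigl(S(h_{(2)})\rightharpoonup a\bigr)\rightharpoonup(x\,h_{(1)})
\qquad(x,h\in H,\ a\in H^\vee).
\tag{L}
$$

Here $S$ is the antipode of $H$, and each $\rightharpoonup$ is the adjoint of right multiplication. Their proof uses the module-algebra property of these actions, establishes an auxiliary identity with an iterated coproduct, and dualizes it. To reach (2), one must also pass to the opposite algebra of $H$, expand in the dual bases, and move the antipode across the pairing (see the remark in Section 4). Identity (1) needs a separate computation.

For symmetric functions, related generating-function arguments were given by Warnaar [W] and by Briand, McNamara, Orellana and Rosas [BMOR].

**What is new** is the proof in Section 3. It starts from the straight rule and reads both (1) and (2) from its coproduct, equation (5). It needs no four-factor identity, contraction operators, coproducts of skew elements or orthogonality relation. It also needs no adjoint actions, module algebras or iterated coproducts.

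The proof uses two classical properties of the canonical element of a dual pair: its coproduct factors, and the antipode gives its inverse (see [K, V] for background). Each is proved in one line below, so no outside result is invoked. Adding a second alphabet and dividing by a Cauchy kernel are familiar devices for symmetric functions [M, BMOR].

Section 4 shows that (2) holds for all indices only if $H^\vee$ is commutative. Section 5 gives a short, independent proof of [JL, Theorem F], valid for every integer $k\ge3$ rather than only for odd primes.

## 3. Proof of Theorem 1

Work in the completed algebra $A=H\otimes H\otimes H^\vee$. For $h\in H$ and $g\in H^\vee$, abbreviate

$$
h=h\otimes1\otimes1,\qquad h'=1\otimes h\otimes1,\qquad g=1\otimes1\otimes g .
$$

Elements of different tensor factors commute. In this notation,

$$
E=\sum_\nu f_\nu g_\nu,\qquad E'=\sum_\nu f'_\nu g_\nu,\qquad
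\Delta f_\lambda=\sum_\mu f_{\lambda/\mu}f'_\mu .
$$

An identity in $H\otimes H^\vee$ remains true when all its elements of $H$ are primed. We also write $\Delta$ for the algebra homomorphism $\Delta\otimes\mathrm{id}\colon H\otimes H^\vee\to A$.

**Step 1: restate the pairing axioms.** The two axioms (P) say that

$$
Ef_\lambda=\sum_\rho f_\rho\,g_{\rho/\lambda},
\tag{3}
$$

$$
Eg_\mu=\sum_\rho f_{\rho/\mu}\,g_\rho .
\tag{4}
$$

Indeed, the coefficients of $f_\rho g_\nu$ on the two sides of (3) are $\langle f_\nu f_\lambda,g_\rho\rangle$ and $\langle f_\nu\otimes f_\lambda,\Delta^\vee g_\rho\rangle$. The coefficients of $f_\nu g_\rho$ on the two sides of (4) are $\langle f_\rho,g_\nu g_\mu\rangle$ and $\langle\Delta f_\rho,g_\nu\otimes g_\mu\rangle$. Equation (3) is the straight rule.

**Step 2: apply the coproduct.** By (4),

$$
\Delta E=\sum_{\rho,\mu}f_{\rho/\mu}\,g_\rho\,f'_\mu=\sum_\mu Eg_\mu f'_\mu=EE'.
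$$

Applying $\Delta$ to (3) therefore gives

$$
\boxed{\;EE'\sum_\tau f_{\lambda/\tau}\,f'_\tau
=\sum_{\rho,\mu}f_{\rho/\mu}\,f'_\mu\,g_{\rho/\lambda}\;}
\tag{5}
$$

On the left, substitute $E'f'_\tau=\sum_\mu f'_\mu\,g_{\mu/\tau}$, which is (3) primed. Comparing coefficients of $f'_\mu$ gives (1).

**Step 3: move $E'$ to the other side.** Put $\bar E=\sum_\nu f_\nu\,S^\vee(g_\nu)$. Applying $S^\vee$ to the last tensor factor of (3) gives

$$
\bar Ef_\mu=\sum_\eta f_\eta\,S^\vee(g_{\eta/\mu}).
\tag{6}
$$

By (6) and the antipode axiom,

$$
\bar EE=\sum_{\eta}f_\eta\sum_\mu S^\vee(g_{\eta/\mu})\,g_\mu
=\sum_\eta\langle1,g_\eta\rangle f_\eta=1 .
$$

If $H^\vee$ is commutative, then $EE'=E'E$. Multiplying (5) on the left by $\bar E'$ and using (6) primed gives

$$
E\sum_\eta f_{\lambda/\eta}\,f'_\eta
=\sum_{\rho,\mu,\eta}f_{\rho/\mu}\,f'_\eta\,S^\vee(g_{\eta/\mu})\,g_{\rho/\lambda}.
\tag{7}
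$$

Comparing coefficients of $f'_\eta$ gives (2). $\qquad\blacksquare$

## 4. The commutativity hypothesis

Commutativity was used only to bring $E'$ to the left of $E$. This lets us determine exactly what happens without it.

Reversing the multiplication of $H^\vee$ gives another graded connected bialgebra, which therefore has an antipode $T$. Thus

$$\sum_\mu g_\mu\,T(g_{\eta/\mu})=\varepsilon^\vee(g_\eta)\,1 .$$

It is standard, though not needed below, that $T=(S^\vee)^{-1}$.

**Proposition 2.**

*(a) If (2) holds for all $\lambda,\eta$, then $H^\vee$ is commutative.*

*(b) Without any commutativity hypothesis,*

$$
E\,(f_{\lambda/\eta}\otimes1)
=\sum_{\rho,\mu}f_{\rho/\mu}\otimes g_{\rho/\lambda}\,T(g_{\eta/\mu}).
\tag{8}
$$

*Proof.* (a) By (5) and (6), the right side of (7) always equals $\bar E'EE'\,\Delta f_\lambda$. So the validity of (2) for all $\eta$ means that

$$E\,\Delta f_\lambda=\bar E'EE'\,\Delta f_\lambda .$$

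Take $f_\lambda$ of degree zero. It is a nonzero scalar, so $E=\bar E'EE'$. Since $E'$ has constant term $1$, it is invertible, and its left inverse $\bar E'$ is its inverse. Hence $E'E=EE'$. Comparing coefficients of $f_\alpha f'_\beta$ gives $g_\beta g_\alpha=g_\alpha g_\beta$.

(b) Let $\circ$ be the product on $A$ obtained by reversing the multiplication in the factor $H^\vee$ only. It agrees with the original product whenever one of its two arguments lies in $H\otimes H\otimes1$. Moreover,

$$EE'=\sum_{\alpha,\beta}f_\alpha f'_\beta\,g_\alpha g_\beta=E'\circ E .$$

Put $\tilde E=\sum_\nu f_\nu\,T(g_\nu)$. As in Step 3,

$$
\tilde E\circ f_\mu=\sum_\eta f_\eta\,T(g_{\eta/\mu}),
\qquad
\tilde E\circ E=\sum_\eta f_\eta\sum_\mu g_\mu\,T(g_{\eta/\mu})=1 .
$$

Multiply (5) on the left by $\tilde E'$, using the product $\circ$. This gives

$$
E\sum_\eta f_{\lambda/\eta}\,f'_\eta
=\sum_{\rho,\mu,\eta}f_{\rho/\mu}\,f'_\eta\,g_{\rho/\lambda}\,T(g_{\eta/\mu}).
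$$

Comparing coefficients of $f'_\eta$ gives (8). $\qquad\blacksquare$

**Remark.** Identity (8) is a generating-function form of the Lam–Lauve–Sottile lemma, so the credit for its content is theirs. To see this, apply (L) to the opposite algebra of $H$, whose antipode is $S^{-1}$, with $a=g_\eta$ and $x=f_\lambda$. Expanding in the dual bases gives

$$
h\,f_{\lambda/\eta}=\sum_{\rho,\mu}\sum_{(h)}
\langle h_{(1)},g_{\rho/\lambda}\rangle\,
\langle S^{-1}h_{(2)},g_{\eta/\mu}\rangle\,f_{\rho/\mu}.
$$

Since $S^{-1}$ and $T$ are adjoint, this is (8) with its second tensor factor paired against $h$. When $H^\vee$ is commutative, $T=S^\vee$ and (8) is (2). This implication is not noted in [JL].

## 5. Walker's conjecture

The last of the principal results of [JL], Theorem F, is independent of Theorem 1 and also has a short proof.

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$, and let $\Theta_k$ be its algebra endomorphism defined by

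$$
\sum_{m\ge0}\Theta_k(h_m)z^m=\prod_i\frac{1-(x_iz)^k}{1-x_iz}.
\tag{9}
$$

The *modular Schur function* is

$$\mathfrak s^{(k)}_\lambda=\det\bigl(\Theta_k(h_{\lambda_i-i+j})\bigr)=\Theta_k(s_\lambda).$$

A partition is a *$k$-core* if no ribbon of size $k$ can be removed from it.

For odd primes $k$, Jing and Liu proved the following statement, confirming a conjecture of Walker [JL, Theorem 8.11]. Their proof uses Sylow subgroups, characters of defect zero and the hook-length formula. We use only the classical Murnaghan–Nakayama rule in its adjoint form [M, I.3, Example 11, and I.5, Example 3]:

$$
k\,\frac{\partial s_\lambda}{\partial p_k}
=\sum_{\mu:\ \lambda/\mu\text{ is a ribbon of size }k}(-1)^{\operatorname{ht}(\lambda/\mu)}s_\mu .
\tag{10}
$$

Detecting cores by means of (10) is a well-known idea, used for example in the study of reductions of the KP hierarchy.

**Proposition 3.** *Let $k\ge3$ be any integer. If $\mathfrak s^{(k)}_\lambda=s_\lambda$, then $\lambda$ is a $k$-core.*

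*Proof.* Taking logarithms in (9) gives $\Theta_k(p_r)=p_r$ if $k\nmid r$, and $\Theta_k(p_r)=(1-k)p_r$ if $k\mid r$. So $\Theta_k$ multiplies $p_\nu$ by $(1-k)^j$, where $j$ is the number of parts of $\nu$ divisible by $k$.

Since $k\ge3$, this factor equals $1$ only when $j=0$. Thus $\Theta_k(s_\lambda)=s_\lambda$ forces $\partial s_\lambda/\partial p_k=0$. The Schur functions on the right of (10) are linearly independent, so that sum is empty. Hence $\lambda$ is a $k$-core. $\qquad\blacksquare$
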